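% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=15pt
\overfullrule=0pt
\font\bbb=msbm10
\def\C{\hbox{\bbb C}}
\def\R{\hbox{\bbb R}}
\def\rd{{\rm d}}
\def\codim{\mathop{\rm codim}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}

\centerline{\bf On the connectivity of complex affine hypersurfaces:}
\centerline{\bf an elementary proof}

\vskip1.5truecm

Give the variables $x_0,\dots,x_n$ positive integer weights
${\bf w}=(w_0,\dots,w_n)$, and let $f\in\C[x_0,\dots,x_n]$ be written as
$$f=f_0+\cdots+f_e+f_d,\qquad 0<e<d,\quad f_d\not=0,$$
where each $f_i$ is weighted homogeneous of degree $i$ (possibly zero when
$i\leq e$). With $\partial f$ standing for the vector of partial derivatives
of $f$, consider the algebraic subsets
$$\Sigma(f)=\{\partial f=0\},\qquad S(f)=\{\partial f_d=0,\ f_e=0\}$$
of $\C^{n+1}$. The empty set has dimension $-1$, and $(-1)$-connected means
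nonempty. We give a short proof of the following result of Dimca and
Paunescu [DP].

\bigskip

\noindent{\bf THEOREM}

(i) $\dim\Sigma(f)\leq\dim S(f)$.

(ii) For every $a\in\C$, the fiber $f^{-1}(a)$ is
$(n-1-\dim S(f))$-connected.

\bigskip

When all the weights are 1, part (ii) is due to Dimca [D], who derived it from
the theory of tame and quasi-tame polynomials and Hamm's affine Lefschetz
theorem [H]. For general weights, the proof in [DP] slices by $\dim S(f)$
generic hypersurfaces. It needs the same Lefschetz theorem, a corrected form of
Proposition 3 of [H], and deformations of isolated complete intersection
singularities.

Tib\u ar [T] and Libgober and Tib\u ar [LT] later obtained estimates of this
kind from Whitney stratified compactifications of $f$, again by slicing and by
theorems of Lefschetz type. The approach through perverse sheaves, surveyed and
extended by Maxim and Messina [MM], gives vanishing results for cohomology.

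The proof below uses no slicing, compactification or Lefschetz theorem. First, a
substitution in more variables makes all the weights equal to 1, and exhibits
each fiber of $f$ as a retract of a fiber of the new polynomial $F$. Then we
apply Morse theory on the ambient affine space to $|F|^2\exp|y|^2$, where $y$ is
a linear projection.

As far as we know, these two devices have not been used for this problem, but
the tools around them are old. Combining Euler's identity with curve selection
to reach a point of $S(f)$ is the idea of Lemma 1 in [DP]. The set $M$ below is
a variant of the sets studied by Milnor [M2] and by N\'emethi and Zaharia [NZ].
The index estimate is that of Andreotti and Frankel [AF] and Bott [B], applied
on a subspace as is customary for $q$-convex functions.

\bigskip

Apart from Sard's theorem and basic facts on dimension, we quote only the
following three classical results.

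\medskip

(A) {\it Curve selection.} An unbounded semi-algebraic subset of $\R^N$ contains
a path $p(t)$, $0<t<\delta$, given by a convergent Laurent series with a pole at
$t=0$. This is Lemma 3.1 of [M2], after the inversion $x\mapsto x/|x|^2$.

\medskip

(B) {\it Morse theory.} Let $\Psi:\R^N\to[0,\infty)$ be smooth and proper, and
let $\epsilon$ be a regular value. If the critical points in $\{\Psi>\epsilon\}$
are nondegenerate and of index at least $c$, then the pair
$(\R^N,\{\Psi\leq\epsilon\})$ is $(c-1)$-connected. See [M1], \S3.

\medskip

(C) An algebraic subset of $\C^m$ is a retract of some open neighborhood. Indeed,
it is a subcomplex of a locally finite triangulation of $\C^m$, see [L].

\bigskip

An example shows why our substitution has to add variables.

\bigskip

\noindent{\bf Example.}

Take $f=x_0x_1+x_2^5$ and ${\bf w}=(2,3,1)$, with $d=5$, $e=4$ and $f_e=0$. Then
$S(f)=\{0\}$ has codimension 3. The obvious substitution $x_i=u_i^{w_i}$ gives
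the form $u_0^2u_1^3+u_2^5$, which is singular in codimension 2, so one degree of
connectivity is lost from the estimate. Our substitution gives
$$F=\Bigl(\sum_{j=1}^3u_{0j}v_j\Bigr)\Bigl(\sum_{j=1}^3u_{1j}v_j^2\Bigr)
+\Bigl(\sum_{j=1}^3u_{2j}\Bigr)^5.$$
This form is singular exactly where the three sums vanish, which is again in
codimension 3.

\bigskip

{\it Proof of the Theorem}

\bigskip

Put $c=n+1-\dim S(f)$. Since $f_d$ is not constant, $c\geq1$. Since $e>0$,
adding a constant to $f$ does not change $S(f)$. So we have to show that
$\codim\Sigma(f)\geq c$ and that $X=f^{-1}(0)$ is $(c-2)$-connected.

Let $m=(n+2)c$, and take coordinates $u_{ij}$ and $v_j$ on $\C^m$, where
$0\leq i\leq n$ and $1\leq j\leq c$. Define $\pi:\C^m\to\C^{n+1}$ by
$$\pi_i(u,v)=\sum_{j=1}^c u_{ij}\,v_j^{w_i-1},\qquad i=0,\dots,n,$$
and set $F=f\circ\pi$ and $Y=F^{-1}(0)$. Each $\pi_i$ is an ordinary form of
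degree $w_i$. Hence the ordinary homogeneous components of $F$ are
$F_i=f_i\circ\pi$, and we put $S(F)=\{\partial F_d=0,\ F_e=0\}$.

\bigskip

\noindent{\bf Lemma 1.}

The space $X$ is homeomorphic to a retract of $Y$, and $\codim S(F)\geq c$.
Moreover, if $\codim\Sigma(F)\geq c$, then $\codim\Sigma(f)\geq c$.

\bigskip

{\it Proof of Lemma 1.}

Define $\sigma:\C^{n+1}\to\C^m$ by $v=(1,\dots,1)$, $u_{i1}=x_i$ and $u_{ij}=0$
for $j>1$. Then $\pi\circ\sigma$ is the identity, so $\sigma\circ\pi$ retracts
$Y$ onto $\sigma(X)$.

Where $v_j\not=0$, the Jacobian matrix of $\pi$ with respect to
$u_{0j},\dots,u_{nj}$ is diagonal and invertible. So $\pi$ is a submersion on
$V=\{v\not=0\}$, and $\pi(V)=\C^{n+1}$ because $V$ contains the image of $\sigma$.
By the chain rule,
$$S(F)\cap V=\pi^{-1}(S(f))\cap V,\qquad
\Sigma(F)\cap V=\pi^{-1}(\Sigma(f))\cap V.$$
Inverse images under a surjective submersion preserve the codimension of
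nonempty algebraic sets, and the complement of $V$ has codimension $c$. The two
remaining claims follow.

\bigskip

By Lemma 1, the Theorem reduces to the following statements.

\medskip

(i$'$) $\codim\Sigma(F)\geq c$;

(ii$'$) $Y$ is $(c-2)$-connected.

\medskip

The cone $S(F)$ has codimension at least $c$, so a general $c$-dimensional linear
subspace $L$ meets it only at the origin. Put $k=m-c$, and choose linear
coordinates $z=(z_1,\dots,z_m)$ in which $L=\{y=0\}$, where $y=(z_1,\dots,z_k)$.
Norms and partial derivatives now refer to these coordinates. Write
$EF=\sum z_i\,\partial F/\partial z_i$.

\bigskip

\noindent{\bf Lemma 2.}

A subset of $\C^m$ on which $y$, $F$, $\partial F$ and $EF$ are bounded is itself
bounded.

\bigskip

{\it Proof of Lemma 2.}

By Euler's identity, the polynomial
$$h=d\cdot F-EF=(d-e)F_e+\hbox{terms of degree}<e$$
is also bounded on this subset. Suppose that the subset contains a sequence with
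$|z|\to\infty$. We may assume that $z/|z|$ tends to a unit vector $b$. Divide $y$,
$\partial F$ and $h$ by $|z|$, $|z|^{d-1}$ and $|z|^e$ respectively. All three
exponents are positive, so in the limit $y(b)=0$, $\partial F_d(b)=0$ and
$F_e(b)=0$. This contradicts $L\cap S(F)=\{0\}$.

\bigskip

We can now prove (i$'$). On an irreducible component $Z$ of $\Sigma(F)$, the
function $F$ is constant, while $\partial F$ and $EF$ vanish. By Lemma 2, the
fibers of $y:Z\to\C^k$ are bounded algebraic sets, hence finite. So
$\dim Z\leq k$.

\bigskip

For (ii$'$), consider on $\C^m\setminus Y$ the function
$$\varphi=\log|F|^2+|y|^2.$$
Let $M$ be the set of points of $\C^m\setminus Y$ at which
$$\rd\varphi+\lambda\,\rd|z|^2=0\quad\hbox{for some real }\lambda\geq0.\eqno(1)$$

\noindent{\bf Lemma 3.}

The set $M$ is bounded.

\bigskip

{\it Proof of Lemma 3.}

Taking complex linear parts, we see that (1) is equivalent to
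$$\partial F=-F\cdot\bigl((\bar y,0)+\lambda\bar z\bigr).\eqno(2)$$
In particular $M$ is semi-algebraic, and at its points
$$EF=-F\cdot(|y|^2+\lambda|z|^2).\eqno(3)$$
Suppose that $M$ is unbounded. By (A), it contains a Laurent path $z(t)$ of order
$s<0$. Let $r$ be the order of the nonzero Laurent series $F(z(t))$. Evaluating
(1) on the vector $tz'(t)$ gives
$$t\,(\log|F|^2)'+t\,(|y|^2)'+\lambda|z|^2\cdot t\,(\log|z|^2)'=0.$$
As $t\to0$, the first term tends to $2r$, and $t\,(\log|z|^2)'$ tends to $2s<0$.
So the third term is eventually $\leq0$. If $y(t)$ had a pole, the second term
would tend to $-\infty$, which is impossible. Hence $y(t)$ stays bounded and the
second term tends to $0$. It follows that
$$\lambda|z|^2\longrightarrow -r/s.$$
This limit is $\geq0$, so $r\geq0$ and $F$ stays bounded. Also
$\lambda\bar z\to0$, so (2) and (3) show that $\partial F$ and $EF$ stay bounded.
Since $|z(t)|\to\infty$, this contradicts Lemma 2.

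\bigskip

The set $Y$ is nonempty, since $F$ is not constant. Let $\gamma:S^j\to Y$ be a
continuous map with $0\leq j\leq c-2$. We must extend it to a map $D^{j+1}\to Y$.

Choose an open ball $B=\{|z|^2<R\}$ containing $M$ and the image of $\gamma$.
Choose a smooth function $\chi$ on $\R$ which vanishes on $(-\infty,R]$, has
positive derivative on $(R,\infty)$, and tends to $+\infty$. The function
$$\Phi=|F|^2\exp|y|^2+\chi(|z|^2)$$
is smooth, proper and nonnegative on $\C^m$, and its zero set is
$Y\cap\overline B$.

Every critical point of $\Phi$ with $\Phi>0$ lies in $B$. Indeed, a critical point
outside $Y$ satisfies (1) with $\lambda=\exp(-\varphi)\,\chi'(|z|^2)$, so it lies
in $M$. At a point of $Y$ with $\Phi>0$ we have $|z|^2>R$, and so
$\rd\Phi=\chi'(|z|^2)\,\rd|z|^2\not=0$.

By (C), some open neighborhood $U$ of $Y$ retracts onto $Y$. By properness and
Sard's theorem, $\Phi$ has a regular value $\epsilon>0$ such that
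$$Q=\{\Phi\leq\epsilon\}\subset U.$$

Next we make the critical points outside $Q$ nondegenerate. They form a compact
subset $K$ of the open set $B\setminus Q$, on which $\log\Phi=\varphi$. Take a
smooth function $\beta$ with compact support in $B\setminus Q$, equal to 1 on an
open neighborhood $W$ of $K$. For a real linear form $\ell$ on $\C^m$, put
$$\Psi=\Phi\exp(\beta\ell).$$
If $\ell$ is small, then $\Psi>\epsilon$ on $\supp\beta$, and $\Psi$ has no
critical point on the compact set $\supp\beta\setminus W$. So $\Psi$ is proper,
$\epsilon$ is a regular value of $\Psi$, and $\{\Psi\leq\epsilon\}=Q$. Moreover,
all critical points of $\Psi$ outside $Q$ lie in $W$, where
$\log\Psi=\varphi+\ell$. By Sard's theorem we can choose the small form $\ell$ so
that $-\ell$ is a regular value of the map $z\mapsto\rd\varphi(z)$. These
critical points are then nondegenerate.

Each of them has index at least $c$. To see this, let $H$ be the Hessian of
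$\varphi+\ell$ at such a point; it is a positive multiple of the Hessian of
$\Psi$. On a translate of $L$, the term $|y|^2$ is constant, so $\varphi+\ell$ is
locally the real part of a holomorphic function. Hence $H(i\xi)=-H(\xi)$ for
$\xi\in L$, and $H|L$ has as many positive as negative eigenvalues. As
$\dim_{\bf R}L=2c$, there is a real subspace of dimension $c$ on which $H\leq0$.
Thus $H$ has at most $2m-c$ positive eigenvalues on $\C^m$. Being nondegenerate,
it has at least $c$ negative ones.

By (B), the pair $(\C^m,Q)$ is $(c-1)$-connected. The map $\gamma$ takes values in
$Y\cap B\subset Q$ and extends to a map $D^{j+1}\to\C^m$. Since $j+1\leq c-1$, it
extends to a map $D^{j+1}\to Q$. Composing with the retraction $U\to Y$ gives the
required extension. This proves (ii$'$), and with it the Theorem.

\bigskip

\noindent{\bf Remarks.}

(I) After Lemma 2, the degrees $d$ and $e$ play no role. So we have also proved
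the following statement. Let $F$ be a nonconstant polynomial on $\C^m$, and let
$y:\C^m\to\C^k$ be a linear surjection with $k<m$. If the map
$(y,F,\partial F,EF)$ is proper, then $\dim\Sigma(F)\leq k$ and every fiber of $F$
is $(m-k-2)$-connected. For $k=0$, this hypothesis is a close relative of
N\'emethi's quasi-tameness [N].

\bigskip

(II) Lemma 1 alone shows that part (ii) for arbitrary weights is a formal
consequence of the case ${\bf w}=(1,\dots,1)$ treated in [D]. The proof above does
not use that result.

\bigskip

(III) The estimate in (ii) is attained. For $f=x_0^2+\cdots+x_{c-1}^2$ with
$1\leq c\leq n+1$ and the usual weights, $S(f)$ has codimension $c$ and
$f^{-1}(1)$ has the homotopy type of $S^{c-1}$. Under additional hypotheses, a
better estimate holds for the general fiber, see [T] and [LT]. We do not consider
that refinement here.

\vskip1.5truecm

\noindent{\bf REFERENCES}
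\bigskip

\item{[AF]} A. Andreotti, T. Frankel: The Lefschetz theorem on hyperplane
sections, Ann. of Math. 69 (1959), 713--717.

\item{[B]} R. Bott: On a theorem of Lefschetz, Michigan Math. J. 6 (1959),
211--216.

\item{[D]} A. Dimca: On the connectivity of complex affine hypersurfaces,
Topology 29 (1990), 511--514.

\item{[DP]} A. Dimca, L. Paunescu: On the connectivity of complex affine
hypersurfaces, II, Topology 39 (2000), 1035--1043; arXiv:math/9906064.

\item{[H]} H. Hamm: Lefschetz theorems for singular varieties, Proc. Symp. Pure
Math. 40, Part I, Amer. Math. Soc. (1983), 547--557.

\item{[LT]} A. Libgober, M. Tib\u ar: Homotopy groups of complements and
non-isolated singularities, arXiv:math/0202048 (2002).

\item{[L]} S. \L ojasiewicz: Triangulation of semi-analytic sets, Ann. Scuola
Norm. Sup. Pisa 18 (1964), 449--474.

\item{[MM]} L. Maxim, J. Messina: On the topology of fibers of complex
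polynomial maps, arXiv:2608.04320 (2026).

\item{[M1]} J. Milnor: Morse Theory, Ann. Math. Stud. 51, Princeton University
Press, 1963.

\item{[M2]} J. Milnor: Singular Points of Complex Hypersurfaces, Ann. Math.
Stud. 61, Princeton University Press, 1968.

\item{[N]} A. N\'emethi: Th\'eorie de Lefschetz pour les vari\'et\'es
alg\'ebriques affines, C. R. Acad. Sci. Paris 303 (1986), 567--570.

\item{[NZ]} A. N\'emethi, A. Zaharia: On the bifurcation set of a polynomial
function and Newton boundary, Publ. RIMS Kyoto Univ. 26 (1990), 681--689.

\item{[T]} M. Tib\u ar: Connectivity via nongeneric pencils,
arXiv:math/0202123 (2002).

\bye
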